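\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\T}{\mathbb T}
\newcommand{\mF}{\underline{\mathbb F}_2}
\newcommand{\mZ}{\underline{\mathbb Z}}
\newcommand{\HF}{H\mF}
\newcommand{\cA}{\mathcal A}
\newcommand{\rH}{\widetilde H}
\newcommand{\lin}{\rightsquigarrow}
\newcommand{\EM}{Eilenberg--Mac~Lane}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Tor}{Tor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Eilenberg--Mac Lane spaces for cyclic 2-groups]{On the Bredon homology of Eilenberg--Mac~Lane spaces for cyclic 2-groups}
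\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \(G=C_{2^n}\), we compute the mod \(2\) Bredon homology of the Eilenberg--Mac~Lane spaces \(K(\mF,V)\) and \(K(\mZ,V)\) for a range of representations \(V\) containing every \(m\rho_G+k\). The answer is an explicit tensor product indexed by admissible sequences, and it splits into representation spheres and two-cell complexes. This gives the groups of unstable cohomology operations out of degree \(V\) and, in the limit, the module \(\HF\otimes H\mZ\).
\end{abstract}

\maketitle

\section{Introduction}

The computation of the homology of {\EM} spaces by Cartan and Serre \cite{Cartan, Serre} determines all cohomology operations, stable and unstable. It says that \(H_*(K(\F,d);\F)\) is an exterior algebra with one generator, of degree \(d+|I|\), for each element \(I\) of the set \(\cA(d)\) of \emph{words}
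\[
I=(a_1,\dots,a_k),\qquad a_r\geq 1,\qquad a_{r+1}\geq 2a_r,\qquad a_r\leq d+a_1+\dots+a_{r-1}.
\]
Here \(k=k(I)\geq0\) and \(|I|=\sum a_r\). We call the middle inequalities \emph{admissibility} and the last ones the \emph{excess conditions}.

For the group \(C_2\), the stable analogue is due to Hu--Kriz \cite{HuKriz} and the unstable one to Petersen \cite{Petersen}. In both cases the homology is free. Freeness fails for odd primes \cite{SankarWilson, HKSZ}, and for \(C_4\) Georgakopoulos showed that the cohomology of \(B_{C_4}\Sigma_2\) is not even flat \cite{Georgakopoulos}. For \(G=C_{2^n}\), Hill--Hopkins describe the homotopy of \(\HF\otimes H\mZ\) as a \(\Tor\) group and as the target of a spectral sequence, which they run for \(n=1\) \cite{HillHopkins}. We take up the unstable problem for all \(n\).

Write \(G_j\) for the subgroup of order \(2^j\) of the circle \(\T\), so \(G=G_n\). The \emph{dimension function} of a real representation \(W\) of \(G_l\) is the sequence \(w_j=\dim W^{G_j}\), \(0\leq j\leq l\). We say \(W\) is \emph{balanced} if \(w_{j-1}\leq 2w_j\) for \(1\leq j\leq l\). For \(C_2\), this corresponds to the range \(p\geq 2q\) in which Voevodsky decomposed the motives of motivic {\EM} spaces \cite{Voevodsky}.

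Throughout, \(V\neq0\) is a representation of \(G\) \emph{whose restriction to \(G_{n-1}\) is balanced}, and \((d_0,\dots,d_n)\) is its dimension function. This allows every \(V\) when \(n=1\). In general it allows every \(m\rho_G+k\) with \(m,k\geq0\), and \(W+k\) for any \(W\) once \(k\geq\dim W\).

Our generators are indexed by the classical words, and their degrees come from one recursion. Given \(w=(w_0,\dots,w_n)\) and a letter \(a\), put \(a^{(0)}=a\) and
\begin{equation}\label{eq:rule}
a^{(j)}=a^{(j-1)}-\min\Big(\big\lfloor a^{(j-1)}/2\big\rfloor,\ w_{j-1}-w_j,\ w_j\Big).
\end{equation}
Set \(w_j(\emptyset)=d_j\) and \(w_j(J,a)=w_j(J)+a^{(j)}\), where \(a^{(j)}\) is computed from \(w(J)\). Let \(s_j(J)=w_{j-1}(J)-w_j(J)\).

\begin{definition}\label{def:level}
The \emph{level} of \(I\in\cA(d_0)\) is the least \(l\) with \(1\leq l<n\) such that \(s_l(J)\) is odd for some initial segment \(J\) of \(I\). If there is no such \(l\), the level is \(n\). For \(I\) of level \(l\), let \(W_I\) be the standard representation of \(G_l\) (see the notation below) with dimension function \((w_0(I),\dots,w_l(I))\).

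If \(l<n\), the \emph{pivot} of \(I\) is the length \(r\) of the longest initial segment on which \(s_l\) is odd, and \(I\) is \emph{leading} if \(a_r\) is even.
\end{definition}

Words of level \(n\) contribute representation spheres. The other words contribute cells induced to the circle. For a representation \(W\) of \(G_l\), let
\[
Z_l(W)=\T_+\wedge_{G_l}S^W,\qquad
E(W)=S^0\vee\bigvee_{v\geq0}\ \bigvee_{m'\text{ odd}} Z_{l+v}\Big(m'\Ind_{G_l}^{G_{l+v}}(W+1)-1\Big),
\]
where \(m'>0\). We regard these as \(G\)-spaces. Our main result is proved in Section~\ref{sec:Splitting}.

\begin{theorem}\label{thm:Main}
There is an equivalence of \(\HF\)-modules
\[
\HF\otimes K(\mF,V)_+\simeq \HF\otimes\bigotimes_{I\text{ of level }n}\big(S^0\vee S^{W_I}\big)\otimes\bigotimes_{I\text{ leading}}E(W_I),
\]
where \(I\) runs through \(\cA(d_0)\). If \(V^G\neq0\), then \(\HF\otimes K(\mZ,V)_+\) is given by the same formula, with the words that begin with \(1\) omitted.
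\end{theorem}

The tensor product can be multiplied out, and the cohomology of the pieces is that of a point. Write \(H^\star_K\) for the \(RO(K)\)-graded cohomology of a point with coefficients in \(\mF\).

\begin{theorem}\label{thm:Operations}
The modules in Theorem~\ref{thm:Main} are sums of modules \(\HF\otimes S^W\) and \(\HF\otimes Z_j(W)\) with \(1\leq j<n\), listed by Lemma~\ref{lem:Cells}. For any \(\alpha\in RO(G)\), the group of all natural operations
\[
H^V_G(-;\mF)\to H^\alpha_G(-;\mF)
\]
on \(G\)-CW complexes is a product. It has a factor \(H_G^{\alpha-W}\) for each summand \(S^W\) and a factor \(H_{G_j}^{\alpha-W}\oplus H_{G_j}^{\alpha-W-1}\) for each summand \(Z_j(W)\).
\end{theorem}

We know of no earlier computation of this kind for \(n\geq2\). The equivalences preserve a weight grading, so they also compute the homology of the compactified configuration spaces of \(V\) and of the symmetric powers of \(S^V\).

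In Section~\ref{sec:Stable} we let \(V\) grow. The recursion then becomes a closed formula.

\begin{corollary}\label{cor:Stable}
For an admissible sequence \(I\) of any excess, put \(w_j(I)=\sum_r\lceil a_r/2^j\rceil\) and apply Definition~\ref{def:level}. Then
\[
\HF\otimes\HF\simeq\HF\otimes\Big(\bigvee_{I\text{ of level }n}S^{W_I}\vee\bigvee_{l<n}\ \bigvee_{I\text{ leading of level }l}Z_l(W_I)\Big),
\]
and \(\HF\otimes H\mZ\) is the part of this sum on the words not beginning with \(1\).
\end{corollary}

The proof has three steps. In Section~\ref{sec:Config} we replace {\EM} spaces by configuration spaces, and show that a map can be certified as an equivalence by its underlying effect together with a count on fixed points. Section~\ref{sec:Words} carries out the count. In Section~\ref{sec:Generators} we build the generators as fundamental classes. A generator that exists only for a proper subgroup is swept around the circle, and the resulting cell accounts for a second classical generator.

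Our results are additive and concern the prime \(2\). We do not treat the representations excluded above. Remark~\ref{rem:Failure} shows that for those the homology need not be a sum of our cells.

\subsection*{Notation}
We write \(\otimes\) for the smash product of genuine \(G\)-spectra and suppress \(\Sigma^\infty\). Infinite tensor products are colimits of finite ones along the summands \(S^0\). The symbol \(\rH_*\) means reduced non-equivariant homology with coefficients in \(\F\).

Let \(\lambda\) be the defining representation of \(\T\), let \(\lambda^i\) be its \(i\)th tensor power, and let \(\sigma\) be the sign representation of \(G_l\). A non-increasing sequence \((w_0,\dots,w_l)\) of non-negative integers is a dimension function exactly when \(w_{j-1}-w_j\) is even for \(1\leq j<l\). It is then realized by the \emph{standard} representation
\[
w_l+(w_{l-1}-w_l)\sigma+\sum_{1\leq j<l}\tfrac12(w_{j-1}-w_j)\lambda^{2^{j-1}}.
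\]

\section{Configuration spaces and top classes}\label{sec:Config}

\subsection{Linear maps}
For a pointed space \(X\), let \(\F[X]\) be the reduced free topological \(\F\)-vector space on \(X\). A \emph{linear map} \(X\lin Y\) is a pointed map \(X\to\F[Y]\), or equivalently a continuous homomorphism \(\F[X]\to\F[Y]\).

For a finite group, dos Santos's equivariant Dold--Thom theorem identifies \(\F[Y]\) with the zeroth space of \(\HF\otimes Y\) \cite{dosSantos}. So \(\F[S^V]=K(\mF,V)\), and homotopy classes of equivariant linear maps \(X\lin Y\) are homotopy classes of module maps \(\HF\otimes X\to\HF\otimes Y\). A \emph{class of degree \(W\)} in \(Y\) is an equivariant linear map \(S^W\lin Y\).

Let \(Q_mX=X^{\wedge m}/\Sigma_m\), and let \(B_mX\) be obtained from it by collapsing the fat diagonal. If \(X\) is the one-point compactification of \(X^\circ\), then \(B_mX\) is that of the space of \(m\)-element subsets of \(X^\circ\). We have
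\[
\F[Q_mX]=\Sym^m\F[X],\qquad \F[B_mX]=\Lambda^m\F[X],
\]
so \(Q_m\) and \(B_m\) are homotopy functors on linear maps. Put \(QX=\bigvee_{m\geq0}Q_mX\) and \(BX=\bigvee_{m\geq0}B_mX\), and call \(m\) the \emph{weight}. Union of subsets gives maps
\[
B_mX\wedge B_{m'}X\to B_{m+m'}X,\qquad B_{m'}B_mX\to B_{mm'}X,
\]
and the diagonal of a sphere gives the \emph{suspension} \(S^N\wedge B_mX\to B_m(S^N\wedge X)\). The same holds for \(Q\).

The following is the splitting of Steenrod and Dold \cite{Dold}.

\begin{proposition}\label{prop:Model}
We have \(\HF\otimes K(\mF,V)_+\simeq\HF\otimes BS^V\). If \(V^G\neq0\), then \(\HF\otimes K(\mZ,V)_+\simeq\HF\otimes QS^V\).
\end{proposition}
\begin{proof}
The assignment \(x\mapsto[x]-[0]\) extends to a natural topological isomorphism from \(\Lambda\F[X]\) to the group algebra of \(\F[X]\). Its inverse is \([x_1+\dots+x_r]\mapsto\prod(1+x_i)\). The same formulas identify \(\Sym\F[X]\) with the monoid algebra of the infinite symmetric product of \(X\). When \(V^G\neq0\), the infinite symmetric product of \(S^V\) is \(K(\mZ,V)\), by \cite{dosSantos} and \cite[Proposition 2.5]{Sankar}.
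\end{proof}

\subsection{The classical computation}
We have \(B_2S^W=\Sigma^{W+1}\mathbb P(W)_+\), so \(B_2S^w\) has a unique non-zero homology class in degree \(w+a\) for \(1\leq a\leq w\). These classes define operations
\[
\delta_a\colon\rH_w(B_mY)\to\rH_{w+a}(B_{2m}Y).
\]
They commute with suspension, and suspension kills products. For \(a\geq2\) they are Dwyer's higher divided squares. We write \(\gamma\) for the top operation \(\delta_w\), and \(\delta_I=\delta_{a_k}\cdots\delta_{a_1}\).

\begin{theorem}[\cite{Cartan, Dwyer, GoerssLada}]\label{thm:Classical}
Let \(\iota\) generate \(\rH_d(S^d)\).
\begin{enumerate}
\item The algebra \(\rH_*(BS^d)\) is exterior on the classes \(\delta_I\iota\) for \(I\in\cA(d)\), of weight \(2^{k(I)}\). For \(d\geq1\), the algebra \(\rH_*(QS^d)\) is exterior on those for which \(I\) does not begin with \(1\).
\item For \(a\geq2\), the operation \(\delta_a\) preserves decomposables and is additive modulo them.
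\item For \(b\geq2\) and \(a\in\{2b-2,2b-1\}\), we have \(\delta_a\delta_b=0\).
\end{enumerate}
\end{theorem}

For \(d\geq1\), the statement about \(B\) follows from the one about \(Q\). Indeed \(\Lambda\) is the quotient of \(\Sym\) by the Frobenius, which is flat and here null, so \(\rH_*(BS^d)\cong\rH_*(QS^d)\otimes\rH_*(QS^{d+1})\), with the second factor starting at \(\delta_1\iota\). Part (3) is the case of the Adem relation in which the sum, over \((a+1)/2\leq s\leq(a+b)/3\), is empty.

We write \(\gamma_m\iota\) for the top class of \(B_mS^d\). By (1), it is the product of the classes \(\gamma^p\iota\) over the binary digits \(2^p\) of \(m\).

\subsection{Fixed points}
For a weight-graded \(G\)-space \(X\), let \(\Pi_l(X)\) be the Poincar\'e series of \(X^{G_l}\), with \(q\) recording weight and \(t\) recording degree. For a sum of monomials, put \(\Ex(\sum M)=\prod(1+M)\). Let
\[
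g_d(q,t)=\sum_{I\in\cA(d)}q^{2^{k(I)}}t^{d+|I|},\qquad h_i(q,t)=\sum_{d_i<j\leq d_{i-1}}g_j(q^2,t).
\]

\begin{proposition}\label{prop:Fixed}
For \(0\leq l\leq n\), we have
\[
\Pi_l(BS^V)=\Ex\Big(g_{d_l}(q,t)+\sum_{i=1}^lh_i(q^{2^{l-i}},t)\Big).
\]
\end{proposition}
\begin{proof}
An invariant subset of \(V\) is a union of orbits, and an orbit cannot change type without a collision. Hence \((BS^V)^{G_l}\) is the smash product of the spaces \(BX_j\) for \(0\leq j\leq l\). Here \(X_j\) is the compactified space of orbits with isotropy \(G_j\), and weights in \(BX_j\) are multiplied by \(2^{l-j}\).

We have \(X_l=S^{d_l}\). For \(1\leq i\leq l\), the space \(X_{i-1}\) is the Thom space of a bundle of rank \(d_i+1\) over a lens space of dimension \(d_{i-1}-d_i-1\). Its homology is \(\F\) in each degree \(j\) with \(d_i<j\leq d_{i-1}\). Non-equivariantly, every complex is linearly equivalent to a wedge of spheres, and \(B\) takes wedges to smash products. Now apply Theorem~\ref{thm:Classical}.
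\end{proof}

\subsection{Top classes and equivalences}
All of our generators come from the next lemma. The spaces to which we apply it are compact semi-algebraic sets, and so are finite equivariant complexes.

\begin{lemma}\label{lem:Top}
Let \(W\) be a representation of \(G_l\) of dimension \(w\). Let \(Y\) be a finite pointed \(G_l\)-CW complex with \(\dim Y^K\leq\dim W^K\) for every subgroup \(K\). Then restriction identifies the classes of degree \(W\) in \(Y\), up to homotopy, with the invariants in \(\rH_w(Y)\).
\end{lemma}
\begin{proof}
The Bredon homology of a cell \((G_l/K)_+\wedge S^e\) in degree \(W-i\) is \(\rH^{e+i}(S^W/K)\). Let \(i\leq1\). If \(K\) acts non-trivially on \(W\), this group vanishes, because \(e\leq\dim W^K\) and \(S^W/K\) is a \((\dim W^K+1)\)-fold suspension of a connected space. If \(K\) acts trivially, the group vanishes unless \(e+i=w\), and then restriction identifies it with the invariants in the homology of the cell.

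So the \((w-1)\)-skeleton \(Y'\) has no homology in degree \(W\), and restriction is injective on its homology in degree \(W-1\). The homology of \(Y/Y'\) in degree \(W\) is the group of invariant \(w\)-chains. The long exact sequence of the pair gives the result.
\end{proof}

The following criterion is a relative of \cite[Lemma 2.8]{BehrensWilson}. Its advantage is that the map never has to be evaluated on fixed points.

\begin{lemma}\label{lem:Criterion}
Let \(X\) and \(Y\) be finite pointed \(G\)-CW complexes, and let \(f\colon\HF\otimes X\to\HF\otimes Y\) be a module map which is an underlying equivalence. Suppose that either
\begin{enumerate}
\item \(X^K\) and \(Y^K\) have the same Poincar\'e series for each subgroup \(K\), or
\item \(f\) has a retraction.
\end{enumerate}
Then \(f\) is an equivalence.
\end{lemma}
\begin{proof}
By induction on \(|G|\), the cofiber \(C\) of \(f\) restricts to zero on proper subgroups. Therefore \(\pi_*\Phi^GC=\pi^G_*C\). This is finite dimensional, since finite complexes have finite dimensional integer-graded Bredon homology.

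We have \(\pi_*\Phi^GH\mZ=\F[b]\) with \(|b|=2\) \cite[Proposition 3.18]{HHR}, so \(\pi_*\Phi^G\HF\) is free of rank two over \(\F[b]\). Thus
\[
\pi_*\Phi^G(\HF\otimes X)\cong\pi_*\Phi^G\HF\otimes\rH_*(X^G)
\]
is free over \(\F[b]\) and has no non-zero finite dimensional submodule. The same holds for \(Y\). In case (1), it follows that \(\pi_*\Phi^Gf\) is injective, and hence bijective by counting dimensions in each degree. In case (2), \(\pi_*\Phi^GC\) is a finite dimensional summand of a free module. In both cases \(\Phi^GC=0\), so \(C=0\).
\end{proof}

\section{Admissible words}\label{sec:Words}

\subsection{One step of the recursion}
Fix integers \(d\geq d'\geq0\) and run \eqref{eq:rule} with \(n=1\) from the pair \((d,d')\). We write \(w,w',s\) for \(w_0,w_1,s_1\), and \(a'\) for \(a^{(1)}\). So appending a letter \(a\) adds \(\min(\lfloor a/2\rfloor,s,w')\) to \(s\) and adds \(a'\) to \(w'\). Let \(I'=(a_1',\dots,a_k')\).

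For an admissible sequence, the last excess condition implies the earlier ones. It reads \(2a_k\leq d+|I|\).

\begin{proposition}\label{prop:Count}
We have
\[
\sum_{I\in\cA(d)}q^{2^{k(I)}}t^{w'(I)}=g_{d'}(q,t)+\sum_{d'<j\leq d}g_j(q^2,t).
\]
\end{proposition}
\begin{proof}
Merge the lists \(1,\dots,w'\) and \(1,\dots,s\) in increasing order, putting the second list first in ties. This shows that a letter \(1\leq a\leq w\) has exactly one of the two forms
\begin{align*}
&\text{(P)}\quad a=c+\min(c,s),\quad 1\leq c\leq w',\\
&\text{(N)}\quad a=\mu+\min(\mu-1,w'),\quad 1\leq\mu\leq s.
\end{align*}
In these cases \(a'=c\) and \(a'=\mu\), respectively. Let \(s^+=s+a-a'\) be the new value of \(s\). In case (P) we have \(2a=2c+\min(2c,s^+)\). So a following letter \(b\) of type (P) satisfies \(b\geq2a\) exactly when \(b'\geq2c\). In case (N) we have \(s^+\geq a\), so such a letter satisfies \(b\geq2a\) exactly when \(b'\geq a\).

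It follows that \(I\mapsto I'\) is a bijection from the words with only (P) letters to \(\cA(d')\). These words contribute \(g_{d'}\).

Any other word consists of a word \(J\), a letter \(a\) of type (N) with \(a'=\mu\), and a string of (P) letters. Let \(C\) be the sequence of primed values of that string. Let \(b\) be the last letter of \(J\), or \(0\) if \(J\) is empty. The conditions on these data are
\begin{gather*}
J\in\cA(d),\qquad b<\mu\leq s(J),\qquad 2b\leq w'(J)+\mu,\\
C\in\cA(w'(J)+\mu),\qquad c_1\geq\mu+\min(\mu-1,w'(J))\ \text{ if \(C\) is non-empty.}
\end{gather*}
Put \(j=d-s(J)+\mu\), so that \(j+|J|=w'(J)+\mu\). Then \(j\leq d\). Also \(j>d'\), since \(s(J)-s(\emptyset)\leq|J|/2\leq b<\mu\). The concatenation \(K=(J,C)\) lies in \(\cA(j)\), it is one letter shorter than \(I\), and \(j+|K|=w'(I)\).

It remains to see that each pair with \(d'<j\leq d\) and \(K=(b_1,\dots,b_m)\in\cA(j)\) arises exactly once. Let \(K_i\) be the initial segment of length \(i\). Put \(b_0=0\) and \(\mu_i=j-d+s(K_i)\), so that \(0<\mu_i\leq s(K_i)\). The recursion for \(s\) gives
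\[
\mu_{i+1}\leq b_{i+1}\quad\Longleftrightarrow\quad b_{i+1}\geq\mu_i+\min(\mu_i-1,w'(K_i)).
\]
So cutting \(K\) after \(i\) letters gives valid data exactly when \(\mu_i>b_i\) and either \(i=m\) or \(\mu_{i+1}\leq b_{i+1}\). Now \(\mu_0>b_0\). If \(\mu_i\leq b_i\), then \(b_{i+1}\geq2\mu_i\), and so \(\mu_{i+1}\leq b_{i+1}\). Hence there is exactly one such \(i\).
\end{proof}

The inequality \(s\leq w'\) is preserved by appending any letter. When it holds, the term \(w'\) in the minimum can be ignored. Call a sequence of positive integers \emph{even} if \(s\) is even on all of its initial segments.

\begin{proposition}\label{prop:Even}
Suppose that \(d-d'\) is even and at most \(d'\). Then \(I\mapsto I'\) is a bijection from even sequences to all sequences of positive integers. An even sequence \(I\) lies in \(\cA(d)\) if and only if \(I'\) lies in \(\cA(d')\).
\end{proposition}
\begin{proof}
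When \(s\) is even, the letters that keep it even are
\[
a=\psi_s(c)=c+\min(2\lfloor c/2\rfloor,s),\qquad c\geq1,
\]
and then \(a'=c\). This gives the bijection. The function \(\psi_s\) is strictly increasing and \(\psi_s(w')=w\), so the excess conditions correspond.

For admissibility, let \(s^+=s+a-c\). We need \(\psi_{s^+}(2c-1)<2a\leq\psi_{s^+}(2c)\). If \(c\geq s\), then \(s^+=2s\) and \(\psi_{s^+}(2c)=2a\). If \(c<s\), then \(s^+\geq2c\) because \(s\) is even. The two outer terms are then \(4c-3\) and \(4c\), while \(2a\) is \(4c-2\) or \(4c\).
\end{proof}

\subsection{Levels}
We return to \(V\). For a word \(I\), let \(I^{(j)}=(a_1^{(j)},\dots,a_k^{(j)})\). Passing from \(I^{(j-1)}\) to \(I^{(j)}\) is the step just studied, for the pair \((d_{j-1},d_j)\). Proposition~\ref{prop:Even} applies to it when \(j<n\). So for \(0\leq l<n\), the map \(I\mapsto I^{(l)}\) is a bijection from the words of level greater than \(l\) to \(\cA(d_l)\). Combining this with Proposition~\ref{prop:Count} gives the count we need.

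\begin{corollary}\label{cor:Levels}
The sum of the monomials \(q^{2^{k(I)}}t^{w_l(I)}\) is
\begin{enumerate}
\item \(g_{d_l}\), when taken over the words of level greater than \(l\), for \(0\leq l<n\);
\item \(h_l\), when taken over the words of level \(l\), for \(1\leq l<n\);
\item \(g_{d_n}+h_n\), when \(l=n\) and it is taken over the words of level \(n\).
\end{enumerate}
\end{corollary}

\subsection{Families}
Let \(I+e_i\) be the sequence obtained by adding \(1\) to the \(i\)th letter of \(I\). If \(I\) is leading with pivot \(r\), let \(I^+=I+e_r\). For any word \(J\), let \(\gamma J\) be \(J\) with the top letter \(w_0(J)\) appended.

\begin{proposition}\label{prop:Families}
Let \(l<n\). The words of level \(l\) are, without repetition, the leading words \(I\) of level \(l\) and the words \(\gamma^pI^+\) for \(p\geq0\). For \(j\leq l\), we have
\[
w_j(\gamma^pI^+)=2^p(w_j(I)+1).
\]
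\end{proposition}
\begin{proof}
For \(j\leq l\), the minimum in \eqref{eq:rule} is \(\min(\lfloor a^{(j-1)}/2\rfloor,s_j)\). In a word of level \(l\) we have \(a^{(j)}\equiv a\pmod2\) for \(j<l\). So changing a letter from \(2i\) to \(2i+1\) changes no value of \(s_j\) with \(j\leq l\), and adds \(1\) to each \(w_j(I)\) with \(j\leq l\). Appending the top letter doubles each such \(w_j\) and \(s_j\). Neither move affects the level or the pivot. This gives the formula.

Let \(I\) be leading with pivot \(r\). Write \(I^{(l-1)}=(b_1,\dots,b_k)\), and let \(y_i\) be the value of \(s_l\) on the initial segment of length \(i\). Since \(y_r\) is odd, it is not \(2y_{r-1}\). Hence
\[
b_r/2<y_{r-1},\qquad y_r=y_{r-1}+b_r/2>b_r.
\]
In particular \(b_r+1<2y_{r-1}\leq w_{l-1}(a_1,\dots,a_{r-1})\). If \(r<k\) and \(b_{r+1}\leq2b_r+1\), then \(y_{r+1}=y_r+b_r\) is odd, against the choice of \(r\). So \(I^{(l-1)}+e_r\) lies in \(\cA(d_{l-1})\), and Proposition~\ref{prop:Even} shows that \(I^+\) is a word.

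Conversely, let \(K\) have level \(l\) and an odd letter at its pivot \(r\). That letter is not \(1\), because an initial \(1\) does not change \(s_l\). Lowering it by one gives an admissible sequence. This sequence is a leading word unless its last excess condition fails. That happens exactly when \(k(K)>r\) and \(K=\gamma J\) for some \(J\). Existence and uniqueness of the expression \(K=\gamma^pI^+\) follow by induction on the length.
\end{proof}

\section{Equivariant generators}\label{sec:Generators}

\subsection{Divided squares}\label{ssec:Squares}
Let \(1\leq l\leq n\), and let \(W\) be a standard representation of \(G_l\) with \(w_{j-1}\leq2w_j\) for all \(j\leq\min(l,n-1)\). Let \(1\leq a\leq w_0\) be such that \((a^{(0)},\dots,a^{(l)})\) is the dimension function of a standard representation \(A\). Let \(U\) be the standard representation with
\[
u_j=\min(a^{(j)},w_j).
\]

For \(j<n\), the recursion gives \(a^{(j)}\leq w_j\), so \(u_j=a^{(j)}\). If \(l=n\) and \(a^{(n)}>w_n\), then \(a^{(n)}=a^{(n-1)}-w_n\). In every case we get
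\[
u_{j-1}-u_j\leq w_{j-1}-w_j,\qquad \max(2u_j,u_{j-1})\leq u_j+a^{(j)}.
\]
The first inequality lets us write \(W=N\oplus U\). The left side of the second bounds the dimension of \((B_2S^U)^{G_j}\), since an invariant pair is either two fixed points or one orbit. Lemma~\ref{lem:Top} therefore lifts the fundamental class of \(B_2S^U\) to a class of degree \(U+A\).

\begin{definition}
If \(x\) is a class of degree \(W\) in \(B_mY\), let \(\delta_Ax\) be the composite
\[
S^{W+A}=S^N\wedge S^{U+A}\lin S^N\wedge B_2S^U\to B_2S^W\lin B_2B_mY\to B_{2m}Y.
\]
\end{definition}

Write \(\bar x\) for the underlying homology class of \(x\). The map \(S^N\wedge B_2S^U\to B_2S^W\) is a suspension of the inclusion \(\mathbb P(U)_+\to\mathbb P(W)_+\). So the underlying class of \(\delta_Ax\) is \(\delta_a\bar x\).

\subsection{The circle action}
Let \(Y\) be a \(\T\)-space. A \(G_l\)-equivariant class \(x\) of degree \(W\) in \(Y\) extends to a \(\T\)-equivariant linear map \(Z_l(W)\lin Y\). The source is the Thom space of a vector bundle over the circle \(\T/G_l\), so it has one homology class in each of the degrees \(w_0\) and \(w_0+1\). The first maps to \(\bar x\). We write \(Dx\in\rH_{w_0+1}(Y)\) for the image of the second.

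\begin{proposition}\label{prop:D}
In the situation of Section~\ref{ssec:Squares}, suppose that \(l<n\) and that \(Y\) is a \(\T\)-space. Let \(\epsilon\) be the multiplicity of \(\sigma\) in \(N\). Then, modulo decomposables,
\[
D(\delta_Ax)\equiv\delta_a(Dx)+\epsilon\,\delta_{a+1}\bar x.
\]
\end{proposition}
\begin{proof}
By naturality we may work in \(B_2Z\), where \(Z=Z_l(W)\) has homology classes \(\bar x\) and \(z=Dx\). Let \(\mathcal N\) and \(\mathcal U\) be the bundles over the circle associated with \(N\) and \(U\). Then \(c=D(\delta_Ax)\) is the image of the top class under
\[
\T_+\wedge_{G_l}(S^N\wedge B_2S^U)\to B_2Z.
\]
The rest of the argument is non-equivariant. If \(\mathcal N\) splits off a trivial line, then \(c\) is the suspension of the same class for the complement. So we may assume that \(\mathcal N=0\) if \(\epsilon\) is even, and that \(\mathcal N\) is the M\"obius line if \(\epsilon\) is odd.

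In the degree of \(c\), the homology of \(B_2Z\) has basis \(\{\delta_az,\bar xz\}\) in the first case and \(\{\delta_az,\delta_{a+1}\bar x\}\) in the second. Collapsing one fiber gives a map from \(Z\) to a sphere, under which \(c\) becomes the suspension of \(\delta_a\iota\). So the coefficient of \(\delta_az\) is \(1\). This settles the first case.

In the second case, use the transfer \(\tau\colon B_2Z\lin Z\wedge Z\), given by \(\{p,p'\}\mapsto(p,p')+(p',p)\). It is natural for linear maps. It sends \(\delta_{a+1}\bar x=\gamma\bar x\) to \(\bar x\otimes\bar x\), and it sends \(\delta_az\) to zero for degree reasons. The class \(\tau c\) is the image of the top class of the Thom space of \(\mathcal N\oplus\mathcal U\oplus\mathcal U\) under
\[
(\nu,u,u')\mapsto\big((\nu,u),(\nu,u')\big).
\]
The external square of the Thom class of \(Z\) pulls back along this map to \(w_1(\mathcal N)\) times the Thom class, which is non-zero. So the coefficient of \(\delta_{a+1}\bar x\) is \(1\).
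\end{proof}

\subsection{The complexes \texorpdfstring{\(E(W)\)}{E(W)}}
Give the summand of \(E(W)\) indexed by \(v\) and \(m'\) the weight \(m=2^vm'\). These summands have the form of the cells in the cyclic bar construction on a square-zero algebra \cite{HesselholtMadsen}. To realize them, we use the fibration of a symmetric product of the circle over the circle, as in \cite{Morton}.

\begin{proposition}\label{prop:E}
Let \(W\) be a balanced representation of \(G_l\), and let \(\bar x\) and \(z\) be the two homology classes of \(Z=Z_l(W)\). There is a \(\T\)-equivariant, weight-preserving linear map \(E(W)\lin BZ\). For \(m\geq1\), it sends the two homology classes of weight \(m\) to \(\bar x\,\gamma_{m-1}z\) and \(\gamma_mz\). If \(W\neq0\), it lifts to \(QZ\).
\end{proposition}
\begin{proof}
Let \(Z^\circ=\T\times_{G_l}W\), with projection \(\theta\) to the circle group \(\T/G_l\). On the manifold of \(m\)-element subsets of \(Z^\circ\), define
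\[
\Theta\{p_1,\dots,p_m\}=\theta(p_1)\cdots\theta(p_m).
\]
This is a \(\T\)-map to \(\T/C\), where \(C\) is cyclic of order \(2^lm\). Hence \(B_mZ=\T_+\wedge_CF\), where \(F\) is the one-point compactification of \(\Theta^{-1}(1)\). The group \(G_{l+v}\) has odd index in \(C\).

Let \(j\leq l+v\) and \(h=\min(j,l)\). A \(G_j\)-invariant subset is a union of orbits with isotropy groups \(G_i\), \(i\leq h\). Such an orbit has \(2^{j-i}\) points and moves in a family of dimension at most \(w_i+1\). Since \(W\) is balanced, \(w_i+1\leq2^{h-i}(w_h+1)\). Therefore
\[
\dim F^{G_j}\leq m\,2^{h-j}(w_h+1)-1
\]
whenever \(F^{G_j}\) is more than the base point. The right side is the dimension function of \(m'\Ind_{G_l}^{G_{l+v}}(W+1)-1\). So Lemma~\ref{lem:Top} lifts the fundamental class of \(F\) to a \(G_{l+v}\)-equivariant class \(y\) of that degree. Its extension over \(\T\) is our map in weight \(m\).

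The map \(\T/G_{l+v}\to\T/C\) has odd degree, so \(Dy\) is the fundamental class \(\gamma_mz\) of \(B_mZ\). The class \(\bar y\) is Poincar\'e dual to the homomorphism sending a loop of configurations to its total winding number mod \(2\). The class \(\bar x\,\gamma_{m-1}z\) is represented by the immersed hypersurface of configurations with a point in \(\theta^{-1}(1)\). That hypersurface meets a loop in the same number of points mod \(2\), so the two classes agree.

The map \(\Theta\) and the dimension bounds make equal sense for multisets. If \(W\neq0\), the fat diagonal has codimension at least two. So the fiber in \(Q_mZ\) also has a fundamental class, and this gives the lift.
\end{proof}

\section{The splitting}\label{sec:Splitting}

\subsection{The comparison map}
Let \(I\) be a word of level \(n\). Lemma~\ref{lem:Top} gives a class \(\iota\) of degree \(W_\emptyset\) in \(S^V\). Applying one operation \(\delta_A\) for each letter of \(I\) gives a class \(x_I\) of degree \(W_I\) in \(BS^V\). The parity conditions in Section~\ref{ssec:Squares} are exactly those in the definition of the level. We obtain a linear map
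\[
S^0\vee S^{W_I}\lin BS^V.
\]

For the leading words we need a circle action. Choose a representation \(V'\) of \(\T\) whose fixed dimensions are \(d_j\) for \(G_j\) with \(j<n\), and at least \(d_n\) for \(G\). One can replace each \(\sigma\) in \(V\) by a trivial line and extend the other summands. Lemma~\ref{lem:Top} gives a \(G\)-equivariant linear map \(S^{V'}\lin S^V\) which is an underlying equivalence. We use it to identify \(\rH_*(BS^{V'})\) with \(\rH_*(BS^V)\).

If \(I\) is leading of level \(l\), the same construction for the group \(G_l\) gives a class \(x_I\) of degree \(W_I\) in the \(\T\)-space \(BS^{V'}\). Since \(W_I\) is balanced, Proposition~\ref{prop:E} gives a linear map
\[
E(W_I)\lin BZ_l(W_I)\lin BS^{V'}\lin BS^V.
\]

Let \(X\) be the smash product of all the spaces \(S^0\vee S^{W_I}\) and \(E(W_I)\), with the weights in the factor for \(I\) multiplied by \(2^{k(I)}\). It is a finite complex in each weight. Multiplying our maps together gives a weight-preserving linear map
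\[
f\colon X\lin BS^V.
\]

\begin{proposition}\label{prop:Series}
We have \(\Pi_l(X)=\Pi_l(BS^V)\) for \(0\leq l\leq n\).
\end{proposition}
\begin{proof}
The \(G_l\)-fixed points of \(Z_j(W)\) have Poincar\'e series \(t^{w_l}(1+t)\) if \(l\leq j\), and are a point otherwise. Let \(W\) be a representation of \(G_i\) and put \(h=\min(i,l)\). Summing over the weights gives
\[
\Pi_l(E(W))=\frac{1+q't^{w_h}}{1-q't^{w_h+1}}=(1+q't^{w_h})\prod_{p\geq0}\Big(1+(q't^{w_h+1})^{2^p}\Big),\qquad q'=q^{2^{l-h}}.
\]
By Proposition~\ref{prop:Families}, the series \(\Pi_l(X)\) thus has one factor for each word \(I\in\cA(d_0)\). If \(I\) has level \(i\) and \(h=\min(i,l)\), that factor is
\[
1+q^{2^{k(I)+l-h}}t^{w_h(I)}.
\]
Corollary~\ref{cor:Levels} identifies the product with the series in Proposition~\ref{prop:Fixed}.
\end{proof}

\begin{proposition}\label{prop:Underlying}
The map \(f\) is an underlying equivalence.
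\end{proposition}
\begin{proof}
We have \(\bar x_I=\delta_I\iota\). By Proposition~\ref{prop:E}, the image of \(f\) in homology is spanned by the square-free monomials in the classes
\begin{equation}\label{eq:Generators}
\bar x_I\quad(I\text{ leading or of level }n),\qquad \gamma^pDx_I\quad(I\text{ leading},\ p\geq0).
\end{equation}
The target is an exterior algebra, and the source has the same dimension in each weight. So it suffices to show that the classes \eqref{eq:Generators} span the indecomposables.

Let \(I\) be leading of level \(l\) with pivot \(r\), and let \(I_i\) be its initial segment of length \(i\). We claim that, modulo decomposables,
\[
Dx_I\equiv\sum_i s_l(I_i)\,\delta_{I+e_i}\iota,
\]
where terms with \(I+e_i\notin\cA(d_0)\) are omitted. We have \(D\iota=0\), and we apply Proposition~\ref{prop:D} one letter at a time. At the \(i\)th letter, \(\epsilon\) has the parity of \(s_l(I_i)\), because \(N=W-U\) and the new degree is \(W+U\). If the \(i\)th letter is the top one, then \(N=0\) and there is no such term. If \(I+e_i\) is not admissible, then \(a_{i+1}\in\{2a_i,2a_i+1\}\), and the term vanishes by Theorem~\ref{thm:Classical}(3). This proves the claim.

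The terms with \(i>r\) have even coefficients, and the term with \(i=r\) is \(\delta_{I^+}\iota\). Order the words of each length lexicographically, starting from the last letter. Then \(\gamma^pDx_I\) is congruent to \(\delta_{\gamma^pI^+}\iota\) plus generators indexed by smaller words. By Proposition~\ref{prop:Families}, the classes \eqref{eq:Generators} are therefore related to the basis \(\{\delta_J\iota\}\) by a unitriangular matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Propositions~\ref{prop:Series} and~\ref{prop:Underlying}, Lemma~\ref{lem:Criterion}(1) applies to \(f\) in each weight. With Proposition~\ref{prop:Model}, this proves the first statement.

Let \(X'\) be the smash product of the factors of \(X\) whose words do not begin with \(1\). It is a wedge summand of \(X\). All letters of these words are at least \(2\). When \(\dim U\geq2\), the space \(Q_2S^U\) has a fundamental class, and it satisfies the same dimension bounds as \(B_2S^U\). So the classes \(x_I\) lift from \(B\) to \(Q\), as do the maps of Proposition~\ref{prop:E}. Hence \(f|_{X'}\) factors through a linear map
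\[
f'\colon X'\lin QS^V.
\]
Since \(f\) is an equivalence, \(f'\) has a retraction as a module map.

The words \(I\) and \(\gamma^pI^+\) either all begin with \(1\) or none does. So Theorem~\ref{thm:Classical}(1) shows that \(X'\) and \(QS^V\) have the same underlying Poincar\'e series, and \(f'\) is an underlying equivalence. Lemma~\ref{lem:Criterion}(2) and Proposition~\ref{prop:Model} finish the proof.
\end{proof}

\subsection{Cohomology operations}
Theorem~\ref{thm:Operations} follows from Theorem~\ref{thm:Main}, the Yoneda lemma, and the rules below.

\begin{lemma}\label{lem:Cells}
Let \(j<n\). After tensoring with \(\HF\), there are equivalences
\begin{align*}
Z_i(W')&\simeq S^{W'}\vee S^{W'+1}&&\text{for }i\geq n,\\
Z_j(W)\otimes Z_i(W')&\simeq Z_j(W+W')\vee Z_j(W+W'+1)&&\text{for }i\geq j,\\
Z_j(W)\otimes S^{W'}&\simeq Z_j(W+W')&&\text{for a \(G\)-representation }W'.
\end{align*}
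The reduced Bredon cohomology of \(Z_j(W)\) in degree \(\alpha\) is \(H^{\alpha-W}_{G_j}\oplus H^{\alpha-W-1}_{G_j}\).
\end{lemma}
\begin{proof}
As a \(G_i\)-space, \(Z_i(W')\) is the mapping torus of a self-equivalence of \(S^{W'}\). Since \(\pi_0\HF=\F\), this self-equivalence becomes the identity after tensoring with \(\HF\). So \(Z_i(W')\) is linearly \(G_i\)-equivalent to \(S^{W'}\vee S^{W'+1}\), which gives the first line.

For a \(\T\)-space \(Y\) we have \(Z_j(W)\wedge Y=\T_+\wedge_{G_j}(S^W\wedge Y)\), and induction preserves linear equivalences. This gives the second line, and the third when \(W'\) extends to \(\T\). For general \(W'\), replace each \(\sigma\) by a trivial line. The resulting linear map of spheres is an equivalence for proper subgroups, and \(Z_j(W)\) has no \(G\)-fixed points besides the base point.

Finally, the \(G\)-space \(Z_j(W)\) is the mapping torus of a generator \(g\) of \(G\) acting on \(G_+\wedge_{G_j}S^W\). The induced map on cohomology is the one given by the action of \(g\) on \(\Sigma^\alpha\HF\), which is homotopic to the identity. So the long exact sequence of the mapping torus breaks into short exact sequences of vector spaces.
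\end{proof}

\begin{remark}\label{rem:Failure}
Some hypothesis on \(V\) is needed. Take \(G=C_8\) and \(V=\lambda+\lambda^2\). The module \(\HF\otimes B_2S^V\) has trivial \(G\)-geometric fixed points, so it has no summand \(\HF\otimes S^W\). By the case \(n=1\) of Theorem~\ref{thm:Main}, its restriction to \(C_2\) is free on classes with dimension functions
\[
(5,3),\quad(6,3),\quad(7,4),\quad(8,4).
\]
If it were a sum of modules \(\HF\otimes Z_j(W)\), these would pair off as \(W\) and \(W+1\). They do not.
\end{remark}

\section{The stable case}\label{sec:Stable}

\subsection{Passing to the limit}
The splitting is compatible with suspension, and the products disappear in the colimit.

\begin{proof}[Proof of Corollary~\ref{cor:Stable}]
Take \(V=2m\rho_G\), and let \(V'\) be \(m\) copies of a fixed extension of \(2\rho_G\) to \(\T\). Under Proposition~\ref{prop:Model}, the structure maps of \(\HF\) are the suspension maps of \(B\). So
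\[
\HF\otimes\HF\simeq\varinjlim_m\ \Sigma^{-2m\rho_G}\HF\otimes\bigvee_{i\geq1}B_iS^{2m\rho_G}.
\]

Fix an admissible sequence \(I\). For large \(m\) it lies in \(\cA(d_0)\), and \eqref{eq:rule} gives \(a^{(j)}=\lceil a/2^j\rceil\) for its letters. The operations \(\delta_A\) commute with suspension by construction. So the classes \(x_I\) are compatible for large \(m\), and they define a map from the stated sum to the colimit.

Fix a weight and a bound \(M\). For large \(m\), the cells \(S^{W_I}\) and \(Z_l(W_I)\) for words with letters at most \(M\) occur as summands of the \(m\)th stage. Every other summand is of one of two kinds. It may be such a cell for a word with a letter greater than \(M\), and then its \(G_j\)-fixed points start in degree at least \(d_j+M/2^j\). Otherwise it is a product of several cells or a higher cell of some \(E(W_I)\), and then its \(G_j\)-fixed points start in degree at least \(2d_j\).

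After desuspending by \(V\), these summands become arbitrarily highly connected on all geometric fixed points as \(M\) and \(m\) grow. Hence our map is an equivalence. The same argument with \(Q\) in place of \(B\) treats \(H\mZ\).
\end{proof}

\subsection{An example: the group \texorpdfstring{\(C_4\)}{C4}}
Let \(G=C_4\) and \(V=\rho_G\), with dimension function \((4,2,1)\). There are four words of length one. The words \((1)\) and \((4)\) have level \(2\), with degrees \(\rho_G+1\) and \(2\rho_G\). The word \((2)\) is leading, with degree \(3\rho_{C_2}\), and \((3)=(2)^+\). So the weight two part of \(\HF\otimes K(\mF,\rho_G)_+\) is
\[
\HF\otimes\big(S^{\rho_G+1}\vee Z_1(3\rho_{C_2})\vee S^{2\rho_G}\big).
\]

Stably, a word has level \(2\) exactly when all of its letters are \(0\) or \(1\) modulo \(4\). These words give the representation spheres in the \(C_4\)-equivariant dual Steenrod algebra. The remaining words pair off as \(I\) and \(I^+\), and each pair gives one two-cell complex \(Z_1(W_I)\).

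\begin{thebibliography}{99}

\bibitem{BehrensWilson}
M.~Behrens and D.~Wilson, \emph{A \(C_2\)-equivariant analog of Mahowald's Thom spectrum theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{Cartan}
H.~Cartan, \emph{Alg\`ebres d'Eilenberg--Mac Lane et homotopie}, S\'eminaire Henri Cartan, 1954--55.

\bibitem{Dold}
A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. \textbf{68} (1958).

\bibitem{dosSantos}
P.~F. dos Santos, \emph{A note on the equivariant Dold--Thom theorem}, J. Pure Appl. Algebra \textbf{183} (2003).

\bibitem{Dwyer}
W.~G. Dwyer, \emph{Homotopy operations for simplicial commutative algebras}, Trans. Amer. Math. Soc. \textbf{260} (1980), 421--435.

\bibitem{Georgakopoulos}
N.~Georgakopoulos, \emph{The \(RO(C_4)\) cohomology of the infinite real projective space}, arXiv:2104.11407.

\bibitem{GoerssLada}
P.~G. Goerss and T.~J. Lada, \emph{Relations among homotopy operations for simplicial commutative algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995), 2637--2641.

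\bibitem{HesselholtMadsen}
L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and \(K\)-theory of truncated polynomial algebras}, Invent. Math. \textbf{130} (1997).

\bibitem{HillHopkins}
M.~A. Hill and M.~J. Hopkins, \emph{On the hyperreal dual Steenrod algebra}, arXiv:2602.11010.

\bibitem{HHR}
M.~A. Hill, M.~J. Hopkins, and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016).

\bibitem{HuKriz}
P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue of the Adams--Novikov spectral sequence}, Topology \textbf{40} (2001).

\bibitem{HKSZ}
P.~Hu, I.~Kriz, P.~Somberg, and F.~Zou, \emph{The \(\mathbb Z/p\)-equivariant dual Steenrod algebra for an odd prime \(p\)}, arXiv:2205.13427.

\bibitem{Morton}
H.~R. Morton, \emph{Symmetric products of the circle}, Proc. Cambridge Philos. Soc. \textbf{63} (1967).

\bibitem{Petersen}
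S.~Petersen, \emph{The \(H\underline{\mathbb F}_2\)-homology of \(C_2\)-equivariant Eilenberg--MacLane spaces}, arXiv:2206.08165.

\bibitem{Sankar}
K.~Sankar, \emph{Steinberg summands in the free \(\mathbb F_p\)-module on the equivariant sphere spectrum}, arXiv:1711.05708.

\bibitem{SankarWilson}
K.~Sankar and D.~Wilson, \emph{On the \(C_p\)-equivariant dual Steenrod algebra}, arXiv:2103.16006.

\bibitem{Serre}
J.-P. Serre, \emph{Cohomologie modulo 2 des complexes d'Eilenberg--MacLane}, Comment. Math. Helv. \textbf{27} (1953).

\bibitem{Voevodsky}
V.~Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010).

\end{thebibliography}

\end{document}
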